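# Small-threshold behaviour of self-energy diagrams: convergence of the expansion at any number of loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large mass expansion that describes small non-zero thresholds is shown to converge in an explicit domain, for scalar self-energy diagrams with any number of loops and arbitrary non-zero masses. The domain extends onto the physical cut and is optimal for sunset diagrams. For the four two-loop series tabulated by Berends, Davydychev and Smirnov, the exact radius of convergence is found. It is set by a pseudo-threshold.

## 1. INTRODUCTION

Self-energy diagrams with several masses are difficult already at two loops. The two-loop master diagram can be evaluated numerically from integral representations [3] or differential equations [4], and its analytic form involves elliptic integrals [5]. For simple formulae, and at higher loops, one usually relies on expansions.

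Berends, Davydychev and Smirnov [1,2] used the large mass expansion to describe the master diagram near and above its small thresholds. In [1] the terms $S_0,\dots,S_6$ are listed for four configurations with two mass scales. Convergence was illustrated numerically in [2]. Two further configurations, with small three-particle thresholds, were left aside.

The underlying theorems give asymptotic expansions [6] (see [7] for a recent derivation). The radius of convergence is known to be non-zero [8], and convergent series are available for special families, notably sunset diagrams [9]. Fleischer, Smirnov and Tarasov [10] observed in zero-threshold examples that the series multiplying the separate logarithms are singular at pseudo-thresholds. Hollands and Kopper [11] proved convergence of a related object, the Euclidean operator product expansion. We know of no explicit domain of convergence for a general diagram, or for the series of [1].

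The singular points of the differential equations do not settle the question. In case 1 of [1], one of them lies at $M^2(4m^2-k^2)=m^4$. The radius which they guarantee therefore shrinks to zero at the small threshold, where the expansion is needed most.

Here we prove a bound for all two-point diagrams with non-zero masses (Theorem 1). We then enlarge the domain for all six two-scale configurations of the master diagram, and show that it is exact for the four tabulated in [1] (Theorem 2).

## 2. THE APPROACH

Consider a connected two-point graph $\Gamma$ with $V$ vertices and the integral

$$
J=\int\prod_{\rm loops}{\rm d}^nq\;\prod_i\,(p_i^2-m_i^2+{\rm i}0)^{-\nu_i},\qquad n=4-2\varepsilon . \tag{1}
$$

Each line is heavy (mass $M_h$) or light (mass $m_l>0$), and at least one is heavy. Lines with coinciding ends factor out and are discarded. The heavy lines divide the vertices into connected *components*; a vertex without heavy lines is a component by itself. Let $M_*$ be the least total mass of a set of heavy lines whose removal splits a component. It is never less than the smallest heavy mass.

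Write $J(s,t)$ for the integral with $k^2=ts$ and small squared masses $tm_l^2$. The large mass expansion $\sum_\gamma J_{\Gamma/\gamma}\circ{\cal T}J_\gamma$ [1,6] is its asymptotic expansion as $t\to0$. For integer $\nu_i$, at any given order in $\varepsilon$, it reads

$$
J(s,t)\sim\sum_{\ell=0}^{\ell_0}\ln^\ell t\sum_{j\ge j_0}c_{j\ell}(s)\,t^j . \tag{2}
$$

Let $R(s)$ be the smallest radius of convergence of these power series. We take ${\rm Im}\,s\ge0$, with real $s$ understood as $s+{\rm i}0$. The other half-plane follows by conjugation.

**Theorem 1.** *For every $s$ at which the $c_{j\ell}$ are finite,*

$$
R(s)\ge R_0(s)\equiv M_*^2\Big/\Big(\sqrt{|s|}+\sum_l m_l\Big)^2 ,
$$

*and (2) sums to $J$ for $0<t<R_0$. Thus the expansion converges geometrically to the diagram whenever*

$$
\sqrt{|k^2|}+\sum_l m_l<M_* . \tag{3}
$$

We use the standard analytic properties of Feynman integrals [12] in the following form.

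**(F)** There is a polynomial $Q(s,t)\not\equiv0$, independent of $n$ and $\nu_i$, such that $J$ continues along every path avoiding $Q=0$. The continuation is meromorphic in $n$ and $\nu_i$, with poles on fixed hyperplanes. Each coefficient of the $\varepsilon$-expansion is of Nilsson class: its branches span a finite-dimensional space and grow at most like a power near $Q=0$.

The main estimate is made in position space, for convenient values of $n$ and $\nu_i$. Property (F) then carries it to all other values and onto the cut.

**Position space.** Let $s\notin[0,\infty)$. The Feynman-parameter denominator is a positive combination of $1$, $t$ and $-st$, so $J$ is analytic while these three numbers lie in an open half-plane. We may therefore rotate $t$ to the ray $t=\lambda^2e^{2{\rm i}\theta}$, $|\theta|<\pi/2$, on which $ts<0$. The momentum is then Euclidean, and we write it as $\lambda k$ with $|k|=\sqrt{|s|}$. We temporarily absorb $e^{{\rm i}\theta}$ into the $m_l$, so that ${\rm Re}\,m_l>0$.

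Take real $n>V$ and $\kappa_i\equiv\nu_i-n/2>0$, with $1,n,\kappa_i$ linearly independent over the rationals. For such $n$, integration over the vertex positions is an ordinary integral, with positive weight, over their scalar products with each other and with $k$. Linear substitutions, polar coordinates and Fubini's theorem apply as usual [13]. Each configuration can be realized in an ordinary Euclidean space.

Let $y_i$ be the difference of the end points of line $i$. Its propagator is proportional to $m_i^{-2\kappa_i}g_i(m_i|y_i|)$, where

$$
g(\zeta)=\zeta^\kappa K_\kappa(\zeta)=E_0(\zeta^2)+\zeta^{2\kappa}E_1(\zeta^2). \tag{4}
$$

The functions $E_{0,1}(\zeta^2)$ are entire and bounded by $C(1+|\zeta|)^Ce^{|\zeta|}$. Also, $|g(\zeta)|\le C(1+|\zeta|)^\kappa e^{-{\rm Re}\,\zeta}$ for $|\arg\zeta|<\pi$. For a set $\Lambda$ of light lines, put

$$
f_\Lambda(\lambda;y)=e^{{\rm i}\lambda k\cdot(y_{\rm in}-y_{\rm out})}\prod_{l\in\Lambda}g_l\big(\lambda m_l\sqrt{y_l^2}\big),
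$$

where $y_{\rm in}$ and $y_{\rm out}$ are the positions of the external vertices.

For a complex vector $a$, let $\|a\|$ be the operator norm of $a_\mu\gamma_\mu$, with Hermitian Euclidean Dirac matrices (the Lie norm). It is the usual length on real vectors, and it satisfies $|a^2|\le\|a\|^2$ and $|k\cdot a|\le|k|\,\|a\|$. For real $z$ with $|z|>\|a\|$ we have

$$
\Big|\sqrt{(z+a)^2}-|z|\Big|\le\|a\| , \tag{5}
$$

where the root has positive real part. Indeed, the matrix $(\zeta z/|z|+a)_\mu\gamma_\mu$ is invertible for complex $|\zeta|>\|a\|$. Hence $(z+a)^2=(|z|+\xi_1)(|z|+\xi_2)$ with $|\xi_{1,2}|\le\|a\|$. Since the logarithm maps a disc not containing zero onto a convex set, the geometric mean of the two factors lies in the same disc as they do.

We say that a function of $\lambda>0$ has *type* $T$ if it is a finite sum

$$
\sum_\beta\sum_{N\ge0}b_{\beta N}\lambda^{\beta+N},\qquad |b_{\beta N}|\le C_{T'}\frac{T'^N}{N!}\quad\text{for all }T'>T .
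$$

Here $\beta=qn+2\sum\kappa_l$, with an integer $0\le q<V$ and the sum taken over some set of light lines. Types add under multiplication. Integrating a family of uniform type against a finite measure preserves the type.

**Merging of balls.** We need a known geometric construction [14]. Take finitely many closed balls with centres $z_c$ and radii $r_c$. If two of them meet, replace them by the ball with radius $r_c+r_{c'}$ and centre $(r_cz_c+r_{c'}z_{c'})/(r_c+r_{c'})$, which contains both. Repeat until all balls are disjoint.

If two different mergers are possible, either remains possible after the other, because balls only grow. Both orders give the same result, because radii add and centres are weighted means. The final partition ${\cal P}$ of the original balls is therefore independent of the order. A given ${\cal P}$ occurs precisely when

- each block $B$, taken alone, merges into one ball, with centre $Z_B$ and radius $r_B=\sum_{c\in B}r_c$;
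- the balls of different blocks are disjoint.

The first condition involves only the relative positions $b_c=z_c-Z_B$, and it implies $|b_c|\le r_B-r_c$. The second involves only the $Z_B$.

**The light lines.** Divide the vertices into $p$ clusters, such that the set $\Lambda$ of lines joining different clusters contains only light lines. Give the clusters radii $r_c$ with $\sum r_c\le r$. Place a vertex $v$ of cluster $c$ at $z_c+a_v$, with $z_c$ real, $a_v$ complex and $\|a_v\|\le r_c-\delta$, where $\delta>0$. With $z_1=0$, define

$$
A(\lambda;a)=\lambda^{n(p-1)}\int\limits_{|z_c-z_{c'}|>r_c+r_{c'}}\prod_{c=2}^p{\rm d}^nz_c\;f_\Lambda(\lambda;z+a), \tag{6}
$$

the restriction being imposed on all pairs of clusters.

**Lemma 1.** *$A$ has type $T=2r\big(|k|+\sum_{l\in\Lambda}|m_l|\big)$, uniformly in the $r_c$ and $a_v$ at fixed $r$ and $\delta$.*

*Proof.* We use induction on $p$, for all $\delta$ at once. For $p=1$ only the exponential is present and the claim is clear.

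Let $p>1$, and consider $A(\lambda;wa)$ for complex $|w|\le w_0=1+\delta/(2r)$. The offsets $wa_v$ are admissible with $\delta/2$ in place of $\delta$. By (5), each line in $\Lambda$ obeys

$$
{\rm Re}\big(m_l\sqrt{y_l^2}\big)\ge|z_l|\,{\rm Re}\,m_l-r|m_l| .
$$

As the graph is connected, (6) converges and is holomorphic in $w$. Writing $A(\lambda;wa)=\sum_jA_j(\lambda)w^j$, Cauchy's estimate gives

$$
|A_j(\lambda)|\le Cw_0^{-j}e^{T'\lambda}\qquad(\lambda\ge1,\ T'>T). \tag{7}
$$

After the substitution $z\to z/\lambda$, the variable $\lambda$ enters only through the product $\lambda w$ and the limits of integration. Therefore

$$
(\lambda\partial_\lambda-w\partial_w)\,A(\lambda;wa)=-W(\lambda,w). \tag{8}
$$

Here $W$ is a sum over pairs $c<c'$ of integrals (6) with offsets $wa$, in which the restriction on that pair is replaced by $(r_c+r_{c'})\,\delta(|z_c-z_{c'}|-r_c-r_{c'})$. Equation (8) is a flow equation for a cutoff, in the spirit of [15].

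Split each of these integrals according to the final partition ${\cal P}$. Two balls touch, so the number of blocks $|{\cal P}|$ is less than $p$. The restrictions between clusters in different blocks follow from the disjointness of the merged balls. Hence

$$
W=\sum_{\cal P}\lambda^{n(p-|{\cal P}|)}\int{\rm d}\varpi_{\cal P}(b)\;A_{\cal P}(\lambda;b+wa)\prod_{l\in\Lambda\setminus\Lambda_{\cal P}}g_l\big(\lambda m_l\sqrt{(b+wa)_l^2}\big). \tag{9}
$$

In this formula $A_{\cal P}$ is the integral (6) with the blocks as clusters, and $\Lambda_{\cal P}$ is the set of lines between blocks. The measure $\varpi_{\cal P}$ on the relative positions has uniformly bounded total weight.

The new offsets satisfy $\|b_c+wa_v\|\le r_B-\delta/2$, so the induction hypothesis applies to $A_{\cal P}$. Each explicit factor $g_l$ has $\|(b+wa)_l\|\le2r$, so by (4) it has type $2r|m_l|$. Thus $W$ has type $T$, uniformly in $w$. Its $j$-th Taylor coefficient in $w$ is

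$$
\sum_{\beta,N}b_{j\beta N}\lambda^{\beta+N},\qquad|b_{j\beta N}|\le Cw_0^{-j}\,T'^N/N! .
$$

Every $\beta$ here contains a positive multiple of $n$, so it is not an integer. Solving (8) gives

$$
A_j(\lambda)=d_j\lambda^j-\sum_{\beta,N}\frac{b_{j\beta N}}{\beta+N-j}\,\lambda^{\beta+N},
$$

with denominators bounded away from zero. Comparison with (7) yields $|d_j|\le Cw_0^{-j}\lambda^{-j}e^{T''\lambda}$ for all $\lambda\ge1$ and any $T''>T'$. Choosing $\lambda=j/T''$ for large $j$, we get

$$
|d_j|\le Cw_0^{-j}(eT''/j)^j\le C'\,T''^j/j! .
$$

Now set $w=1$ and sum over $j$. Since $w_0>1$ and $T''$ can be arbitrarily close to $T$, the result has type $T$. ∎

**The heavy lines.** Take the components as clusters, and let $x$ denote the relative positions inside them. Put $H(x)=\sum_hM_h|y_h|$. Let $\rho_c$ be the radius of the smallest ball containing component $c$, and measure the offsets $a_v$ from its centre. Then

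$$
H\ge2M_*\sum_c\rho_c . \tag{10}
$$

To see this, fix a direction $e$. Any hyperplane normal to $e$ which separates vertices of $c$ is crossed by heavy lines of total mass at least $M_*$. So $\sum_{h\in c}M_h|e\cdot y_h|$ is at least $M_*$ times the width of $c$ in that direction. Now average over $e$ and use Linhart's inequality [16]: a convex set of circumradius $\rho$ has mean width at least that of a segment of length $2\rho$.

Up to a constant and a power of $\lambda$,

$$
J=\int{\rm d}x\prod_hg_h(M_h|y_h|)\;\Phi(\lambda H;x/H).
$$

Here $\Phi(\lambda;x)$ is the integral (6) with no restrictions on the $z_c$ and with all light lines included.

For $H=1$, choose $r_c=\rho_c+\delta$. By (10) we can take $r=1/(2M_*)+V\delta$. Splitting $\Phi$ according to the final partition gives a sum of the form (9), where now the trivial partition is allowed. By Lemma 1, $\Phi$ has type

$$
T=2r\Big(|k|+\sum_l|m_l|\Big),
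$$

uniformly on $H=1$.

The heavy propagators are bounded by $C(1+H)^Ce^{-H}$, and the volume of $\{H\le h\}$ is proportional to a power of $h$. The $N$-th term of $\Phi$ therefore contributes at most

$$
C\,\lambda^{\beta+N}\,T'^N\,\Gamma(N+C)/N! .
$$

The sum converges for $\lambda T'<1$. Let $\delta\to0$ and separate even and odd $N$. We obtain a finite sum

$$
J=\sum_it^{\omega_i}F_i(t),\qquad F_i\ \text{holomorphic for }|t|<R_0(s). \tag{11}
$$

The $\omega_i$ are fixed affine functions of $n$ and the $\nu$'s, and can be taken distinct modulo integers.

**Other values of $n$ and $\nu_i$.** Exclude the finitely many $s$ for which $Q(s,\cdot)\equiv0$. Choose $R'<R_0$ such that $Q\ne0$ on $|t|=R'$. Let ${\cal M}$ denote continuation once round this circle, and put $e_i=\exp(2\pi{\rm i}\omega_i)$. Equation (11) implies

$$
\prod_i({\cal M}-e_i)J=0,\qquad
F_i=t^{-\omega_i}\prod_{i'\ne i}\frac{{\cal M}-e_{i'}}{e_i-e_{i'}}\,J,\qquad
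\oint F_i\,t^N{\rm d}t=0\quad(N\ge0).
$$

Regard the middle formula as the definition of $F_i$. By (F), the other two are identities between meromorphic functions of $n$ and $\nu$. They hold on a dense subset of a real open set, and hence identically. So (11) holds in $|t|\le R'$ for all $n$ and $\nu$ away from the poles.

A coefficient of the $\varepsilon$-expansion at integer powers $\nu^0$ is a Cauchy integral of $J$ over a torus

$$
|\varepsilon|=\varepsilon_0,\qquad \nu=\nu^0+\zeta v,\qquad|\zeta|=\zeta_0\ll\varepsilon_0 .
$$

For a generic direction $v$ the torus avoids all poles. On it the series (11) converge uniformly and can be integrated term by term. The orders of the poles are bounded, so only finitely many powers of $\ln t$ appear. By uniqueness of asymptotic expansions the result is (2). Since $R'$ can approach $R_0$, this proves Theorem 1 off the cut, apart from the excluded points.

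**The cut and the thresholds.** Fix an order in $\varepsilon$ and a point $s_0$. Write $Q=(s-s_0)^aQ_1$ with $Q_1(s_0,\cdot)\not\equiv0$.

**Lemma 2.** *Let $Q_1(s_0,t)\ne0$ on $|t|=R'$. There is a disc $D$ centred at $s_0$ with the following property. If $R>R'$ on an open part of $D$, then $R>R'$ at all points $s\ne s_0$ of $D$, and also at $s_0$ if the $c_{j\ell}$ have finite limits there. At these points (2) sums to $J$ for $0<t\le R'$.*

*Proof.* Choose $D$ and a thin annulus ${\cal A}$ around the circle so that $Q_1\neq0$ on $D\times{\cal A}$. Then $J$ continues along all paths in $(D\setminus\{s_0\})\times{\cal A}$.

The relation $({\cal M}-1)^{\ell_0+1}J=0$ holds for an open set of $s$, and hence everywhere. So $J=\sum_\ell\Psi_\ell(s,t)\ln^\ell t$, with $\Psi_\ell$ single-valued in $t\in{\cal A}$. The Laurent coefficients of $\Psi_\ell$ in $t$ are analytic in $s$. On the open set they vanish for $j<j_0$ and equal $c_{j\ell}$ for $j\ge j_0$, so they do so throughout. This proves the claim for $s\ne s_0$.

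By the Nilsson property, $\Psi_\ell$ is a finite sum of terms $(s-s_0)^\alpha\ln^q(s-s_0)\,h(s,t)$, with $h$ holomorphic in $D\times{\cal A}$. Expand in powers of $s-s_0$ and collect like terms. Only finitely many of them fail to have a limit at $s_0$. If all $c_{j\ell}$ have limits, the coefficients of these terms have zero Laurent series in $t$ and so vanish. Then $\Psi_\ell$ has a limit uniformly on circles in ${\cal A}$. By Cauchy's estimate, (2) converges uniformly up to $s_0$. ∎

Applying Lemma 2 with $R'<R_0(s_0)$ at the remaining points $s_0$ completes the proof of Theorem 1. ∎

The condition (3) cannot be weakened for general graphs. For a sunset with one heavy line $M$ and any number of light lines, the subgraph consisting of the heavy line contributes a product of tadpoles times the Lauricella series (cf. [9])

$$
F_C\big(1,\tfrac n2;\tfrac n2,\dots,\tfrac n2;\;k^2/M^2,\;m_1^2/M^2,\;m_2^2/M^2,\dots\big).
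$$

For $k^2>0$ and $n>0$ its terms are positive, and it diverges when $\sqrt{k^2}+\sum m_l>M$.

## 3. SOME RESULTS

Consider now the master diagram with $\nu_i=1$ and $n=4$, written as $J=-\pi^4\sum_jS_j$. We number the lines and the cases as in [1]. The two-particle cuts are $\{14\}$ and $\{25\}$, and the three-particle cuts are $\{135\}$ and $\{234\}$.

For arbitrary masses, Theorem 1 covers all six cases. In case 1, $M_*$ is the sum of the two smallest heavy masses. In the other cases it is the smallest heavy mass.

For two mass scales $M$ and $m$ we can say more. Put

$$
s=k^2/m^2,\qquad u=\sqrt s\quad({\rm Re}\,u\ge0),\qquad t=1/X=m^2/M^2,\qquad L_m=\ln t .
$$

**Table 1.** The series converge for $M^2/m^2>X_0$. The third column gives the non-zero roots of the polynomial (12) below.

| Case | Heavy lines | Roots of $\Delta$ | $X_0(s)$ |
|---|---|---|---|
| 1 | 1, 3, 4 | $(4-s)X=1$ | $\lvert u+1\rvert^2/4$ |
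| 1a | 1, 4 | $X^2-4X+s=0$ | $\lvert u+2\rvert^2$ |
| 1b | 1, 3 | $X+1/X=2+3s-s^2$ | $\lvert u+2\rvert^2$ |
| 2 | 3 | $X=4-s$ | $\lvert u+2\rvert^2$ |
| 3 | 1, 5 | $X=1\pm u,\ \ X=(s-1)/2$ | $\max(\lvert u+1\rvert^2,4)$ |
| 4 | 1 | $X^2-(s+2)X+(s-1)^2=0$ | $\lvert u+2\rvert^2$ |

**Theorem 2.** *In all six cases, $R(s)\ge1/X_0(s)$ wherever the terms are finite. In cases 1, 1a, 1b and 2, equality holds for $0\le s\le4$. It also holds for all other $s$ outside a set of zero logarithmic capacity, in particular for almost all real $s$.*

**Proof of convergence.** The master integral and its subtopologies obey a closed linear system of differential equations ([4], sections III and IV). Its coefficients are singular only where $k^2$ or a mass vanishes, or where one of the following holds:

- $\sqrt{k^2}=\pm m_i\pm m_j\,(\pm m_r)$ for one of the four cuts;
- $m_3=\pm m_1\pm m_2$ or $m_3=\pm m_4\pm m_5$;
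- $\Delta=0$.

With $x_i=m_i^2$,

$$
\begin{aligned}
\Delta={}&(k^2)^2x_3+k^2\big[x_3(x_3-x_1-x_2-x_4-x_5)+(x_1-x_2)(x_4-x_5)\big]\\
&+(x_1x_5-x_2x_4)(x_1+x_5-x_2-x_4)+x_3(x_1-x_4)(x_2-x_5).
\end{aligned} \tag{12}
$$

None of these conditions holds identically in our six cases, so they define a suitable $Q$. For generic $s$, the representation (2) continues outwards in $t$ until a zero of $Q$ is met. By Lemma 2 it suffices to treat such $s$.

All roots of the first two kinds satisfy $|X|\le X_0$, by inspection. For the roots of $\Delta$ we use $|u+2|^2\ge|s|+4$.

- In cases 1a and 2, $|X|\le|s|+4$ directly.
- In case 3, both $|1\pm u|$ and $|s-1|/2$ are at most $|u+1|^2$.
- In case 4, put $s=2+w+1/w$ with $|w|\ge1$. The roots are $X=2+\omega w+\bar\omega/w$ with $\omega=e^{\pm{\rm i}\pi/3}$. Hence $|X-\omega s|\le2+\sqrt3<4$.

In cases 1 and 1b, a single root $X_\Delta$ exceeds $X_0$ in modulus on an open set $\Omega$ of the $s$-plane. We show that it is harmless.

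If $R>1/|X_\Delta|$ at a generic point of $\Omega$, then $R\ge1/X_0$ there, because no other zero of $Q$ intervenes. Apply Lemma 2 with $1/|X_\Delta|<R'<1/X_0$. It shows that this property spreads from any open subset along paths in $\Omega$. As $\Omega$ is symmetric, such paths can be reflected into ${\rm Im}\,s\ge0$.

By Theorem 1, the property holds wherever $|X_\Delta|>1/R_0$. So it is enough to find such points in every component of $\Omega$. The function $\ln(|X_\Delta|/X_0)$ is positive in $\Omega$ and vanishes on its boundary. It is harmonic away from the half-line $s\le0$ and from poles of $X_\Delta$. By the maximum principle, each component meets that half-line, contains a pole, or is unbounded.

In case 1, $\Omega$ is given by $|4-s|\,|1+u|^2<4$. It is bounded and misses $s\le0$. So every component contains the pole $s=4$, near which $|X_\Delta|>1/R_0$.

In case 1b there are no poles. A point $s=-\sigma\le0$ lies in $\Omega$ exactly when

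$$
\sigma^2+2\sigma-6-\frac1{\sigma+4}>0 .
$$

The left side increases with $\sigma$, so these points form an unbounded interval. Hence every component is unbounded. For large $s$ we have $|X_\Delta|\sim|s|^2$ and $1/R_0\sim|s|$, as required.

**Proof of equality.** We calculate the coefficient of the highest power of $L_m$ to all orders. The contribution of a subgraph $\gamma$ carries a factor $t^{-l\varepsilon}$, where $l$ is the number of loops of $\Gamma/\gamma$.

In case 1, the term with $l=1$ has a simple pole, whose residue is minus the coefficient of $L_m$. In cases 1a, 1b and 2, the terms with $l=1,2$ are products of two one-loop integrals, with double poles $A_1/\varepsilon^2$ and $A_2/\varepsilon^2$. Cancellation of $L_m/\varepsilon$ requires $A_1+2A_2=0$. The coefficient of $L_m^2$ is then $A_1/2+2A_2=A_2$. It thus comes from $\gamma=\{14\}$, $\{13\}$ and $\{3\}$, respectively.

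The required poles are averages over spheres. Let $\mathsf k$ be a Euclidean four-vector with $\mathsf k^2=k^2$, and let a bar denote the average over a unit vector $\eta$. Consider a polynomial numerator $F$, with its argument rescaled by ${\rm i}$. The Euclidean tadpole then has the pole $-m^2\overline{F(p)}/\varepsilon$, with $p=m\eta$. The bubble has the pole $\langle F(q)\rangle/\varepsilon$, where

$$
\langle F(q)\rangle=\int_0^1{\rm d}b\;\frac{\partial}{\partial\sigma^2}\Big[\sigma^2\,\overline{F(b\mathsf k+\sigma\eta)}\Big]_{\sigma^2=m^2-b(1-b)k^2}. \tag{13}
$$

Put $G(v)=1/(M^2-v^2)$, and let the brackets include independent averages over all of $p$, $q$, $q'$. The highest logarithms in $\sum_jS_j$ are

$$
\begin{aligned}
&\text{case 1:}&&L_m\Big\langle\int\frac{{\rm d}\alpha_1{\rm d}\alpha_3{\rm d}\alpha_4\;\delta(1-\sum\alpha_i)}{M^2-\alpha_1\alpha_4k^2-\alpha_3\alpha_4q^2-\alpha_1\alpha_3(q-\mathsf k)^2}\Big\rangle,\\
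&\text{case 1a:}&&L_m^2\,m^2\,\big\langle G(q+p)\,G(q+p-\mathsf k)\big\rangle,\\
&\text{case 1b:}&&L_m^2\,m^2\,\big\langle G(p-\mathsf k)\,G(p-q)\big\rangle,\\
&\text{case 2:}&&-L_m^2\,\big\langle G(q-q')\big\rangle,
\end{aligned} \tag{14}
$$

all expanded in $1/M^2$. The averages follow from

$$
\overline{\big[(\sigma\eta+Y)^2\big]^N}=\sum_{i=0}^N\frac{N!\,(N+1)!\;\sigma^{2i}\,(Y^2)^{N-i}}{i!\,(i+1)!\,(N-i)!\,(N-i+1)!}. \tag{15}
$$

As a check, the third term of each series in (14) is, for $M=1$,

$$
\begin{aligned}
&\text{case 1:}&&L_m\big(\tfrac1{180}(k^2)^2+\tfrac1{30}k^2m^2+\tfrac1{20}m^4\big),\\
&\text{case 1a:}&&L_m^2\big(\tfrac32k^2m^4+30m^6\big),\\
&\text{case 1b:}&&L_m^2\big((k^2)^2m^2+\tfrac{15}2k^2m^4+14m^6\big),\\
&\text{case 2:}&&L_m^2\big(-\tfrac13(k^2)^2+4k^2m^2-18m^4\big).
\end{aligned}
$$

These agree with Tables 2–4 of [1].

For $0\le k^2\le4m^2$, all vectors in (14) are real. Combine the propagators depending on $q$ with Feynman parameters and complete the square. Each Taylor coefficient is then, up to the overall sign, a non-negative combination of the expressions (15). The derivative in (13) multiplies $\sigma^{2i}$ by $i+1$, so omitting it can only decrease the coefficient.

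What remains is at least the $N$-th moment of a non-negative continuous function. In cases 1a, 1b and 2 this function is $(q+p)^2$, $(p-q)^2$ or $(q-q')^2$, and it reaches $(\sqrt{k^2}+2m)^2$. In case 1 it is $\alpha_3\alpha_4q^2$, which reaches $(\sqrt{k^2}+m)^2/4$. The $N$-th root of the moment tends to the maximum, so $R\le1/X_0$ for $0\le s\le4$.

For other $s$, note that the coefficients in (14) are polynomials $P_j(s)$, bounded by $C^j$ on compact sets. By the Brelot–Cartan theorem [17], the upper regularization $v$ of $\limsup_j j^{-1}\ln|P_j|$ is subharmonic. It equals this upper limit outside a set of zero capacity.

We have shown that $v\le\ln X_0$, with equality on $(0,4)$. Since $\ln X_0$ is harmonic off the half-line $s\le0$, the maximum principle gives equality there. Upper semicontinuity extends it to the half-line. ∎

When $t>R$, the series $\sum S_j$ itself diverges, except for at most two values of $t$. To see this, take a subsequence which realizes the radius $R$ and along which the normalized vectors $(c_{j0},c_{j1},c_{j2})$ converge. The limiting polynomial in $L_m$ has at most two zeros.

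## 4. CONCLUSIONS

We have shown that the large mass expansion of a scalar self-energy diagram converges to the diagram in the domain (3). This holds at any number of loops and at any order in $\varepsilon$. It holds above the small thresholds, and at the thresholds themselves whenever the terms are finite. Small three-particle thresholds are included, and no analytic knowledge of the reduced diagrams is needed.

For time-like momenta, the series tabulated in [1] converge when

$$
\sqrt{k^2}<2M-m\quad\text{(case 1)},\qquad\sqrt{k^2}<M-2m\quad\text{(cases 1a, 1b, 2)},
$$

and these limits are exact in the sense of Theorem 2. They are three-particle pseudo-thresholds, and lie below the first large threshold. In case 2, for example, that threshold is at $M+2m$. At $k^2=4m^2$ the boundary of convergence is $M=3m/2$ in case 1 and $M=4m$ in the other three cases.

We have not proved that the domains for cases 3 and 4 are maximal. The exact radius for unequal masses remains open, as do the extensions to massless lines and to vertex diagrams at Minkowskian momenta.

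## REFERENCES

1. F.A. Berends, A.I. Davydychev and V.A. Smirnov, hep-ph/9606244.
2. F.A. Berends, A.I. Davydychev and V.A. Smirnov, Nucl. Phys. B478 (1996) 59, hep-ph/9602396.
3. S. Bauberger and M. Böhm, Nucl. Phys. B445 (1995) 25.
4. S.P. Martin, Phys. Rev. D68 (2003) 075002, hep-ph/0307101.
5. D. Broadhurst, arXiv:2212.01962; M. Giroux, A. Pokraka, F. Porkert and Y. Sohnle, arXiv:2401.14307.
6. V.A. Smirnov, Commun. Math. Phys. 134 (1990) 109.
7. A. Põldaru, arXiv:2607.26291.
8. V.A. Smirnov, hep-ph/0101152.
9. F.A. Berends, M. Buza, M. Böhm and R. Scharf, Z. Phys. C63 (1994) 227; P. Vanhove, arXiv:2603.03183.
10. J. Fleischer, V.A. Smirnov and O.V. Tarasov, hep-ph/9605392.
11. S. Hollands and C. Kopper, Commun. Math. Phys. 313 (2012) 257.
12. E.R. Speer and M.J. Westwater, Ann. Inst. H. Poincaré A14 (1971) 1; M. Kashiwara and T. Kawai, Publ. RIMS 17 (1981) 813; R. Källström, Commun. Math. Phys. 126 (1989) 157; S.-J. Matsubara-Heo, arXiv:2505.13163.
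13. J.C. Collins, *Renormalization* (Cambridge University Press, 1984), chapter 4.
14. A.W. Goodman and R.E. Goodman, Amer. Math. Monthly 52 (1945) 494; E. Sandier, J. Funct. Anal. 152 (1998) 379; R.L. Jerrard, SIAM J. Math. Anal. 30 (1999) 721.
15. J. Polchinski, Nucl. Phys. B231 (1984) 269.
16. J. Linhart, Arch. Math. 29 (1977) 558; K. Böröczky and D. Hug, arXiv:1909.00782, Theorem 1.4.
17. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), section 3.4.
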